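\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cL}{{\mathcal L}}

\title{Pinned second moments, product sets in special linear groups
and covering at the subgroup threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if $A\subset \SL_n(\F_q)$, $n\ge5$, has density $\delta$,
then the set of elements missed by $A\cdot A$ has density
$O\big((q+\log(2/\delta))\,\delta^{-1}q^{2-n}\big)$. The theorem of Gowers on
quasirandom groups gives $O(\delta^{-2}q^{1-n})$, and Kedlaya asked whether
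that theorem can be sharpened when the two factors coincide. Our estimate
answers the question for these groups, and examples show that it is optimal
up to the factor $q+\log(2/\delta)$. We apply it to the problem of covering
the group by powers of $A$ and obtain an exact threshold: for $n\ge 8$, with
finitely many exceptional pairs $(n,q)$, every set with more elements than
the stabilizer of a projective point satisfies $A^6=\SL_n(\F_q)$. The main
tool is a pair of second moment estimates of point-hyperplane type on the
space of all matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be any prime power, let $n\ge5$, and let $G=\SL_n(\F_q)$. For
$A\subset G$ write
$$ d(A)=\frac{|A|}{|G|}\qquad\mbox{and}\qquad
A^k=\{a_1a_2\cdots a_k:\ a_1,\dots,a_k\in A\}.$$
What density forces $A^k=G$ for a small fixed $k$, and what density forces
$A^2$ to contain most of $G$?

The projective space of $\F_q^n$ has
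$$N=\frac{q^n-1}{q-1}$$
points, and the stabilizer of a point is a subgroup of density $1/N$. So
no conclusion of this kind is possible when $d(A)\le 1/N$. In the other
direction, the standard tool is the following result of Gowers
(\cite{Go08}).

\begin{theorem}\label{gowers}
Let $D$ be the least dimension of a non-trivial complex representation of a
finite group. If $A,B,C$ are subsets of the group and $ab\ne c$ for all
$a\in A$, $b\in B$, $c\in C$, then
$$d(A)\,d(B)\,d(C)\le D^{-1}.$$
\end{theorem}

In our groups $D$ is comparable to $N$. If $d(A)=\delta$, Theorem
\ref{gowers} gives
\begin{equation}\label{old}
d(G\setminus A^2)\le \frac{1}{\delta^2D}.
\end{equation}
Nikolov and Pyber (\cite{NP11}) observed that it also gives
\begin{equation}\label{trick}
A^3=G\quad\mbox{ if }\quad \delta>D^{-\frac13},
\end{equation}
and, more generally, $A^k=G$ if $\delta>D^{-\frac{k-2}{k}}$ (see Babai,
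Nikolov and Pyber, \cite{BNP08}). Thus (\ref{old}) is empty below the density
$N^{-1/2}$, and no fixed value of $k$ brings these covering results near the
density of a subgroup.

Kedlaya (\cite{Ke07}) showed that Theorem \ref{gowers} is sharp up to a
constant in large groups which, like ours, have a proper subgroup of index
$O(D)$. It remains sharp under any one of the constraints $B=C$, $C=A$,
$A=B^{-1}$. Among the cases that he left open in the last section of
\cite{Ke07} is the one which governs (\ref{old}).

\begin{problem}\label{kedlaya}
Can Theorem \ref{gowers} be sharpened when $A=B$?
\end{problem}

The closest earlier results are the following. In the alternating group of
degree $m$, Eberhard (\cite{Eb16}) proved that in the situation of Theorem
\ref{gowers} some two of the three densities have product
$O(m^{-1}\log^7m)$, and Keevash, Lifshitz and Minzer (\cite{KLM22}) went on
to find the largest product-free sets. These bounds place no restriction on
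$C$ once $A=B$ has density below $m^{-1/2}$. For $\SL_n(\F_q)$, Evra,
Kindler and Lifshitz (\cite{EKL24}) proved mixing and covering theorems for
much sparser sets under a pseudorandomness hypothesis called globalness.
They also showed that $AA^{-1}AA^{-1}$ always contains a large subgroup. For
arbitrary subsets of $G$ we know of no earlier improvement of (\ref{old}) or
(\ref{trick}).

Our first goal is to answer Problem \ref{kedlaya} for $G$. We shall see that
$\delta^2$ in (\ref{old}) may be replaced by $\delta$, at the cost of a
factor $O(q^2+q\log(2/\delta))$, and that the resulting power of $\delta$ is
the right one. Our second goal is the covering problem, where we reach the
subgroup threshold $1/N$ exactly, with six factors.

The method resembles the work of Hart, Iosevich, Koh and Rudnev
(\cite{HIKR}) on covering $\F_q^*$ by sums of products. They count
point-hyperplane incidences by applying the Cauchy--Schwarz inequality and
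enlarging one sum to the whole vector space. Orthogonality then leaves only
the interaction between points on a common line through the origin. We do
the same with the space of all $n\times n$ matrices as the ambient space,
and with the lines through a pinned projective point in place of the lines
through the origin. Like their counterexamples, our examples combine a large
subspace with a small set in a complementary direction.

Two ideas are borrowed. The splitting of a transition matrix into
popular entries and a remainder is due to Eberhard and to Keevash, Lifshitz
and Minzer. The transfer of moment estimates from the space of matrices to
the group is used in \cite{EKL24}. What we gain from the hypothesis $A=B$ is
a trade-off: the larger the popular entries of a set, the smaller the
remainder of the same set must be.

\section{Statement of results}

Throughout, $X\lesssim Y$ and $X=O(Y)$ mean that $|X|\le CY$ with an absolute
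constant $C$. In particular, no constant depends on $n$ or $q$. Logarithms
are to base $2$, and $\E_B$ denotes the average over a finite set $B$.

\subsection{Key second moment estimates}

Let $V=\F_q^n$, $\Omega=V\setminus\{0\}$ and $\omega=|\Omega|=(q-1)N$. The
projective points are the sets
$$l_u=\{tu:\ t\in\F_q^*\},\qquad u\in\Omega,$$
and for each point $x$ we fix a vector $u_x\in x$. A \emph{kernel} is a real
matrix $R$ indexed by $\Omega\times\Omega$ such that $R(tu,tv)=R(u,v)$ for all
$t\in\F_q^*$. We put $R(u,0)=0$ and
$$\|R\|^2=N\sum_{u,v\in\Omega}R(u,v)^2
=\omega\sum_x\sum_{v\in\Omega}R(u_x,v)^2 .$$
To a non-empty set $B\subset G$ we attach the kernels
$$M_B(u,v)=\frac{|\{b\in B:\ bu=v\}|}{|B|},\qquad K_B=M_B-\omega^{-1},$$
where the constant $\omega^{-1}$ is subtracted from every entry. We write
$B^T$ for the set of transposes of the elements of $B$. The sets
$$U(u,v)=\{g\in G:\ gu=v\}$$
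have density $\omega^{-1}$ and are called \emph{dictators}.

\begin{theorem}\label{key}
\begin{enumerate}
\item[\rm(i)] Let $R$ be a kernel and let
$h_R(g)=N\sum_{w\in\Omega}R(w,gw)$. Then for all $u,v\in\Omega$,
\begin{equation}\label{pinned}
\frac1{|G|}\sum_{g\in U(u,v)}h_R(g)^2\le 4q^{-n}\big(m^2+q\|R\|^2\big),
\end{equation}
where
$$m=\omega R(u,v)+\omega q^{-n}\sum_{x\ne l_u}\sum_{w\in\Omega}R(u_x,w).$$
\item[\rm(ii)] Suppose that all entries of $M_B$ and of $M_{B^T}$ are at most
$Tq^{-n}$. Then
\begin{equation}\label{spread}
\|K_B\|^2\le 2T+3q\,d(B)^{-\frac12}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $q$ in (\ref{pinned}) counts the other points on a projective
line through $l_u$. It corresponds to the weight $|E\cap l_k|$ in the $L^2$
estimate of \cite[Theorem 2.1]{HIKR}. Part (ii) is an explicit level-one
inequality, of the kind obtained at all levels, with much larger powers of
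$q$, in \cite{EKL23} and \cite{EKL24}.
\end{remark}

\subsection{Product set results}

\begin{theorem}\label{square}
Let $n\ge5$ and let $A\subset G$ have density $\delta>0$. Then
\begin{equation}\label{new}
d(G\setminus A^2)\lesssim\frac{q+\log(2/\delta)}{\delta\,q^{n-2}}.
\end{equation}
\end{theorem}

In the language of Problem \ref{kedlaya}, if $A=B$ then the bound
$d(A)^2d(C)\lesssim q^{1-n}$ can be replaced by
$d(A)d(C)\lesssim(q+\log(2/\delta))q^{2-n}$. This is an improvement as soon as
$\delta\, q(q+\log(2/\delta))$ is small. The next result shows how little room
is left.

\begin{theorem}\label{examples}
Let $n\ge5$.
\begin{enumerate}
\item[\rm(i)] For every integer $z$ with
$1\le z\le\frac12q^{\lfloor (n-3)/2\rfloor}$ there is a set $A\subset G$ with
$$d(A)\ge\frac{z}{4q^{n-2}}\qquad\mbox{and}\qquad
d(G\setminus A^2)\ge\frac1{8z}.$$
\item[\rm(ii)] There is a set $A\subset G$ with $d(A)\ge\frac1{32}q^{2-n}$
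and $A^3\ne G$.
\end{enumerate}
\end{theorem}

\subsection{Covering results}

\begin{theorem}\label{cover}
There is an absolute constant $C$ such that the following hold for
$A\subset G$.
\begin{enumerate}
\item[\rm(i)] If $n\ge8$, $q^n\ge C$ and $d(A)>1/N$, then $A^6=G$.
\item[\rm(ii)] If $n\ge5$ and $d(A)\ge C(q+n\log q)\,q^{-(n-2)}$, then
$A^4=G$.
\item[\rm(iii)] If $n\ge5$ and $d(A)\ge C(q+n\log q)\,q^{-\frac23(n-3)}$, then
$A^3=G$.
\end{enumerate}
\end{theorem}

Because of the point stabilizer, the size condition in (i) cannot be relaxed
by even one element. For large $n$, the earlier thresholds for six, four and
three factors were of order $N^{-2/3}$, $N^{-1/2}$ and $N^{-1/3}$. They now
become $N^{-1}$, $N^{-1+o(1)}$ and $N^{-2/3+o(1)}$.

\begin{remark}
Three things are not decided here. We do not know whether the factor
$q+\log(2/\delta)$ in (\ref{new}) can be removed. We do not know whether six
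can be replaced by four or five in Theorem \ref{cover}(i), although Theorem
\ref{examples}(ii) rules out three when $q>32$. Finally, we do not claim that
the exponent $\frac23$ in Theorem \ref{cover}(iii) is optimal.
\end{remark}

\section{Proof of the second moment estimates: Theorem \ref{key}}

\subsection{Enlarging the sum to all matrices}

Let ${\mathcal M}$ be the space of all $n\times n$ matrices over $\F_q$.

\begin{lemma}\label{transfer}
Let $h\ge0$ be a function on ${\mathcal M}$. Suppose that $h$ is a linear
combination of functions, each of which depends only on the restriction of
the matrix to some subspace of dimension at most $4$. Then
$\E_Gh\le4\,\E_{\mathcal M}h$.
\end{lemma}

\begin{proof}
Whether $g$ is uniform in $\SL_n(\F_q)$ or in ${\rm GL}_n(\F_q)$, its
restriction to a fixed proper subspace is a uniformly random injective linear
map. Since $n\ge5$, the averages of $h$ over the two groups agree. It remains
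to note that $h\ge0$ and that ${\rm GL}_n(\F_q)$ has density
$\prod_{i=1}^n(1-q^{-i})>\frac14$ in ${\mathcal M}$.
\end{proof}

\subsection{Proof of the pinned estimate (\ref{pinned})}

The formula $h_R(g)=\omega\sum_xR(u_x,gu_x)$ defines $h_R$ on all of
${\mathcal M}$. Let $g$ be uniform among the matrices with $gu=v$. Sorting the
points $x\ne l_u$ by the two-dimensional subspace $\Pi$ which they span with
$u$, we get
$$h_R(g)=\omega R(u,v)+\sum_\Pi h_\Pi(g),\qquad
h_\Pi(g)=\omega\sum_{x\subset\Pi,\ x\ne l_u}R(u_x,gu_x).$$
For $x\ne l_u$ the vector $gu_x$ is uniform in $V$, so $h_R$ has mean $m$.

If $\Pi=\langle u,w\rangle$ and $\Pi'=\langle u,w'\rangle$ are distinct, then
$u,w,w'$ are linearly independent. Hence $gw$ and $gw'$ are independent random
vectors, and $h_\Pi$ and $h_{\Pi'}$ are independent. Each $h_\Pi$ has $q$
terms, so by the Cauchy--Schwarz inequality the variance of $h_R$ is at most
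$$\sum_\Pi\E\, h_\Pi^2\le q\,\omega^2q^{-n}\sum_x\sum_{w\in\Omega}R(u_x,w)^2
\le q\|R\|^2.$$
The event $gu=v$ has probability $q^{-n}$ in ${\mathcal M}$. Applying Lemma
\ref{transfer} to the product of its indicator with $h_R^2$ gives
(\ref{pinned}).

\subsection{Proof of the estimate (\ref{spread})}

Fix a non-trivial additive character $\chi$ of $\F_q$. For
$\xi,g\in{\mathcal M}$ let $\langle\xi,g\rangle=\sum_{i,j}\xi_{ij}g_{ij}$. A
matrix of rank one has the form $\xi=\phi u^T$, and then
$\langle\xi,g\rangle$ is the dot product $\phi\cdot gu$. Define
$$c(\xi)=\E_{b\in B}\,\chi(-\langle\xi,b\rangle),\qquad
F(g)=\sum_{{\rm rank}\,\xi=1}c(\xi)\chi(\langle\xi,g\rangle),\qquad
r=\sum_{{\rm rank}\,\xi=1}|c(\xi)|^2.$$
The function $F$ is real and $\E_BF=r$. By Plancherel in $V$,
$$r=\sum_x\Big(q^n\sum_vM_B(u_x,v)^2-1\Big)
\ge\sum_x\Big(\omega\sum_vM_B(u_x,v)^2-1\Big)=\|K_B\|^2,$$
so it is enough to bound $r$. Expand $F^2$ and group the frequencies by their
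rank, which is $0$, $1$ or $2$. This gives $F^2=r+F_1+F_2$, and by the
Cauchy--Schwarz inequality
\begin{equation}\label{split}
r^2\le\E_BF^2=r+I+II,\qquad I=\E_BF_1,\quad II=\E_BF_2 .
\end{equation}

We begin with
$$I=\sum_{\xi_1+\xi_2+\xi_3=0}c(\xi_1)c(\xi_2)c(\xi_3),$$
where all $\xi_i$ have rank one. For points $x,y$ put
$$\cL_x=\{\phi u_x^T:\ \phi\in V\},\qquad \cL^y=\{u_yw^T:\ w\in V\}.$$
Two matrices of rank one which differ in both row space and column space have
a sum of rank two. So each triple in $I$ lies in some $\cL_x$ or in some
$\cL^y$, and if both happen, it lies in the line $\cL_x\cap\cL^y$. Let $F_\cL$
be the part of $F$ with frequencies in the subspace $\cL$. The triples in $\cL$
contribute $\E_{\mathcal M}F_\cL^3$, and therefore
$$I=\sum_x\E_{\mathcal M}F_{\cL_x}^3+\sum_y\E_{\mathcal M}F_{\cL^y}^3
-\sum_{x,y}\E_{\mathcal M}F_{\cL_x\cap\cL^y}^3 .$$
By orthogonality,
\begin{align*}
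F_{\cL_x}(g)&=q^nM_B(u_x,gu_x)-1\le T-1,\\
F_{\cL^y}(g)&=q^nM_{B^T}(u_y,g^Tu_y)-1\le T-1,\\
F_{\cL_x\cap\cL^y}(g)&=q\,|B|^{-1}
|\{b\in B:\ u_y\cdot bu_x=u_y\cdot gu_x\}|-1\ge-1 .
\end{align*}
Each of the three families of subspaces partitions the matrices of rank one,
so in each family the numbers $\E_{\mathcal M}F_\cL^2$ add up to $r$. It
follows that
\begin{equation}\label{termI}
I\le(T-1)r+(T-1)r+r=(2T-1)r.
\end{equation}

We turn to $II$. If a matrix of rank two is written as $\xi_1+\xi_2$ with both
terms of rank one, then the row spaces of $\xi_1$ and $\xi_2$ are distinct
lines in its row space, and these two lines determine $\xi_1$ and $\xi_2$. So
there are at most $q(q+1)$ such representations. By Plancherel in
${\mathcal M}$ and the Cauchy--Schwarz inequality,
$\E_{\mathcal M}F_2^2\le q(q+1)r^2$. A character of rank two depends only on
the restriction of $g$ to a subspace of dimension two, so Lemma \ref{transfer}
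applies to $F_2^2$. Thus
\begin{equation}\label{termII}
II\le\big(d(B)^{-1}\E_GF_2^2\big)^{\frac12}
\le2\sqrt{q(q+1)}\;d(B)^{-\frac12}r\le3q\,d(B)^{-\frac12}r.
\end{equation}
Inserting (\ref{termI}) and (\ref{termII}) into (\ref{split}) completes the
proof of Theorem \ref{key}.

\section{Proof of the product set estimate: Theorem \ref{square}}

\subsection{Reduction to kernels}

Apart from Theorem \ref{gowers} and its consequence (\ref{trick}), the only
result that we quote is the following gap in the character degrees of $G$. It
is contained in the classification of the representations of low degree by
Tiep and Zalesskii (\cite{TZ96}); see also \cite{GT99}.

\begin{theorem}\label{gap}
There is an absolute constant $c>0$ such that, for $n\ge5$, every irreducible
complex representation of $G$ which does not occur in the permutation
representation $\ell^2(\Omega)$ has dimension at least $cq^{2n-4}$.
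\end{theorem}

Under the action of the scalars, $\ell^2(\Omega)$ splits into $q-1$ invariant
subspaces of dimension $N$. One of them splits further into the constants and
a subspace of dimension $N-1$. This makes $q$ summands, and $G$ has exactly $q$
orbits on $\Omega\times\Omega$, so the summands are irreducible and pairwise
inequivalent. We call the non-trivial ones \emph{small}, and we call the
representations in Theorem \ref{gap} \emph{large}.

\begin{lemma}\label{count}
Let $A_1,A_2,A_3\subset G$ have density at least $\eta$, and put $K_i=K_{A_i}$.
Let $a_i\in A_i$ be independent and uniform. Let $f_2$ and $f_3$ be the
densities of $a_2a_1$ and $a_3a_2a_1$ with respect to the uniform probability
measure on $G$. Then
\begin{equation}\label{two}
\E_G(f_2-1)^2\le\|K_1K_2\|^2+O(\eta^{-2}q^{4-2n}),
\end{equation}
and for every $g\in G$,
\begin{equation}\label{three}
f_3(g)=1+N\sum_{u\in\Omega}(K_1K_2K_3)(u,gu)+O(\eta^{-\frac32}q^{2-n}).
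\end{equation}
\end{lemma}

\begin{proof}
For an irreducible unitary representation $\sigma$ of dimension $d_\sigma$,
let $\sigma_i=\E_{a\in A_i}\sigma(a)$, and let $|\cdot|$ be the
Hilbert--Schmidt norm. By Plancherel,
$\sum_\sigma d_\sigma|\sigma_i|^2\le\eta^{-1}$. In particular
$|\sigma_i|^2\le(\eta d_\sigma)^{-1}$. Also
$$\E_G(f_2-1)^2=\sum_{\sigma\ne1}d_\sigma|\sigma_2\sigma_1|^2,\qquad
f_3(g)=1+\sum_{\sigma\ne1}d_\sigma\,
\tr\big(\sigma_3\sigma_2\sigma_1\sigma(g)^{-1}\big).$$
By Theorem \ref{gap}, the large representations contribute
$O(\eta^{-2}q^{4-2n})$ to the first sum and $O(\eta^{-3/2}q^{2-n})$ to the
second.

The average of the permutation matrices of the elements of $A_i$ is the
transpose of $M_{A_i}$. Subtracting $\omega^{-1}$ from every entry removes its
trivial component. Hence the transpose of $K_i$ acts as the direct sum of the
$\sigma_i$ over the small $\sigma$. Replacing each small $d_\sigma$ by $N$
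gives the main terms in (\ref{two}) and (\ref{three}). This replacement can
only increase the first sum, and it changes the second by at most
$(\eta(N-1))^{-3/2}$.
\end{proof}

By the submultiplicativity of the Hilbert--Schmidt norm, any kernels
$R_1,R_2,R_3$ satisfy
\begin{equation}\label{hs}
\|R_1R_2\|\le\frac{\|R_1\|\|R_2\|}{\sqrt N},\qquad
\Big|N\sum_u(R_1R_2R_3)(u,gu)\Big|\le\frac{\|R_1\|\|R_2\|\|R_3\|}{\sqrt N}.
\end{equation}

\subsection{Choice of the factors}

By a \emph{standard coset} we mean a set $\{g\in G: gx=y\}$ or
$\{g\in G: g^Tx=y\}$, where $x,y$ are projective points. It has density $1/N$.
When $x=y$ it is the stabilizer of a point or of a hyperplane.

\begin{lemma}\label{choice}
Let $A\subset G$ have density $\delta>0$, and put $L=\log(2/\delta)$. Suppose
that no standard coset contains more than $|A|/(32000L)$ elements of $A$. Then,
after replacing $A$ by $A^T$ if necessary, the following is true. For every
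$g\in G$ there are sets $A_1,A_2,A_3\subset A$ of density $\gtrsim\delta/L$,
and decompositions $K_{A_i}=P_i+R_i$ into kernels, such that
\begin{equation}\label{vanish}
P_1P_2=0,\qquad P_2P_3=0,\qquad P_3(v,gu)P_1(u,w)=0\ \mbox{ for all }u,v,w,
\end{equation}
and, for all $i,j$,
\begin{equation}\label{norms}
\|R_i\|^2\lesssim q\,\delta^{-\frac12},\qquad
\|P_i\|^2\|R_j\|^2\lesssim qL\,\delta^{-1}.
\end{equation}
\end{lemma}

Since $(A^T)^k=(A^k)^T$, the replacement is harmless in all our applications.
The proof takes up the next four steps.

\subsubsection{Sets with few popular dictators}

Put $T=10q\delta^{-1/2}$. Call the dictator $U(u,v)$ \emph{popular} for $A$ if
$M_A(u,v)>Tq^{-n}$. Let $B$ consist of those $a\in A$ such that $a$ lies in no
dictator popular for $A$ and $a^T$ lies in no dictator popular for $A^T$.

If $|B|\ge|A|/3$, then all entries of $M_B$ and $M_{B^T}$ are at most
$3Tq^{-n}$, and (\ref{spread}) gives $\|K_B\|^2\lesssim q\delta^{-1/2}$. We take
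$A_i=B$, $P_i=0$, $R_i=K_B$, and the lemma follows.

Otherwise, after transposing if necessary, at least a third of the elements
of $A$ lie in a popular dictator. We assume this from now on.

\subsubsection{Disjoint classes of equal size}

Let $Z(a)$ be the number of popular dictators containing $a$, and let
$\kappa=\E_AZ$. There are at most $\kappa q^n/T$ popular dictators. Two
distinct dictators are either disjoint or meet in a set of density
$\omega^{-1}(q^n-q)^{-1}\le4q^{-2n}$. Hence
$$\kappa^2-\kappa\le\E_AZ(Z-1)\le\frac{4\kappa^2}{\delta T^2}
\le\frac{\kappa^2}{100}.$$
It follows that $\kappa\le\frac{100}{99}$ and $\E_AZ(Z-1)\le\frac1{90}$.

For a popular dictator $U$, let $U^*=\{a\in A\cap U:\ Z(a)=1\}$. The sets $U^*$
are disjoint, and
$$\sum_U|(A\cap U)\setminus U^*|\le\sum_{a\in A}Z(a)(Z(a)-1)\le\frac{|A|}{90}.$$
Discard every $U$ with $|U^*|<\frac12|A\cap U|$. The discarded sets $U^*$
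contain at most $|A|/90$ elements in total, so the remaining ones contain at
least $(\frac13-\frac2{90})|A|\ge\frac14|A|$ elements. Each remaining $U$
satisfies
$$\frac T2<\frac{q^n|U^*|}{|A|}\le\frac2\delta .$$
Since $T\ge20$, this range is covered by at most $L$ dyadic intervals. So there
is a number $t$ with $T/2\le t<2/\delta$ such that the sets $U^*$ with
\begin{equation}\label{size}
t<\frac{q^n|U^*|}{|A|}\le2t
\end{equation}
have a union $B$ of size at least $|A|/(4L)$. We call these sets $U^*$ the
\emph{classes}.

\subsubsection{The remainder of a union of classes}\label{remainder}

Let $B'$ be any union of classes with $|B'|\gtrsim|B|$. Define
$P(u,v)=M_{B'}(u,v)$ if $U(u,v)^*$ is one of the classes in $B'$, and
$P(u,v)=0$ otherwise. Put $R=K_{B'}-P$. We claim that
\begin{equation}\label{tradeoff}
\|P\|^2\lesssim tL,\qquad\|R\|^2\lesssim\frac q{\delta t}.
\end{equation}

Every element of $B'$ lies in exactly one popular dictator. So the non-zero
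entries of $P$ are the numbers $|U^*|/|B'|\lesssim tLq^{-n}$, and
$$\sum_x\sum_vP(u_x,v)=1.$$
This gives the first bound. The rows of $K_{B'}$ sum to zero, so
$$\sum_vR(u_x,v)\le0\ \mbox{ for each }x,\qquad\sum_x\sum_vR(u_x,v)=-1.$$
Moreover $R=-\omega^{-1}$ on the support of $P$. Writing
$M_{B'}=R+P+\omega^{-1}$, we find that
\begin{equation}\label{test}
\E_{B'}h_R=\omega\sum_x\sum_vM_{B'}(u_x,v)R(u_x,v)=\|R\|^2-2 .
\end{equation}

Now let $U^*$ be a class in $B'$, with $U=U(u,v)$. By the same facts, the number
$m$ in Theorem \ref{key}(i) lies in $[-2,-1]$. We enlarge the sum over $U^*$ to
a sum over $U$ and use (\ref{pinned}) and (\ref{size}):
$$\E_{U^*}h_R^2\le\frac{|G|}{|U^*|}\cdot4q^{-n}\big(4+q\|R\|^2\big)
\le\frac{4}{\delta t}\big(4+q\|R\|^2\big).$$
Averaging over the classes, and applying the Cauchy--Schwarz inequality to
(\ref{test}), we obtain
$$\big(\|R\|^2-2\big)^2\le\frac4{\delta t}\big(4+q\|R\|^2\big).$$
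Thus either $\|R\|^2<4$ or $\|R\|^2\le32q/(\delta t)$. Since $\delta t<2$, this
proves (\ref{tradeoff}).

The parameter $t$ is the same for every $B'$, and $t\ge5q\delta^{-1/2}$.
Consequently any three such unions satisfy (\ref{norms}).

\subsubsection{Separating the popular entries}

It remains to arrange (\ref{vanish}). If $a$ belongs to the class $U(u,v)^*$,
call $x(a)=l_u$ its \emph{source} and $y(a)=l_v$ its \emph{target}. By the
hypothesis on standard cosets, each pair $(x,y)$ occurs for at most a
proportion $4L/(32000L)=20^{-3}$ of $B$.

Call a source, or a target, \emph{heavy} if it occurs for more than
$\frac1{20}$ of $B$. There are fewer than $20$ of each kind, so at most
$\frac1{20}$ of $B$ has both a heavy source and a heavy target. Therefore
either the elements whose source is not heavy, or the elements whose target is
not heavy, form a union of classes $B_0$ with $|B_0|\ge\frac25|B|$. On $B_0$,
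one of the two maps $x(\cdot)$, $y(\cdot)$ takes each value with probability at
most $\frac18$. Hence, for independent uniform $a_1,a_2,a_3\in B_0$, we have
\begin{equation}\label{distinct}
y(a_1)\ne x(a_2),\qquad y(a_2)\ne x(a_3),\qquad y(a_3)\ne gx(a_1)
\end{equation}
with probability at least $\frac58$.

Choose independent uniformly random sets $Y_1,Y_2,Y_3$ of projective points,
and put
\begin{align*}
A_1&=\{a\in B_0:\ gx(a)\notin Y_3,\ y(a)\in Y_1\},\\
A_2&=\{a\in B_0:\ x(a)\notin Y_1,\ y(a)\in Y_2\},\\
A_3&=\{a\in B_0:\ x(a)\notin Y_2,\ y(a)\in Y_3\}.
\end{align*}
A triple satisfying (\ref{distinct}) belongs to $A_1\times A_2\times A_3$ with
probability $2^{-6}$. So for some choice of the $Y_i$ we have
$|A_1||A_2||A_3|\ge\frac5{512}|B_0|^3$. Each $A_i$ is then a union of classes
of size $\gtrsim|B|$, and we let $P_i,R_i$ be the kernels given by Section
\ref{remainder}.

No target in $A_1$ is a source in $A_2$, no target in $A_2$ is a source in
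$A_3$, and no target in $A_3$ is the image under $g$ of a source in $A_1$.
This is (\ref{vanish}), and Lemma \ref{choice} is proved.

\subsection{Conclusion of the proof of Theorem \ref{square}}

Suppose first that $A$ satisfies the hypothesis of Lemma \ref{choice}, and
apply that lemma with any $g$. By (\ref{vanish}),
$$K_1K_2=P_1R_2+R_1P_2+R_1R_2,$$
so (\ref{hs}) and (\ref{norms}) give
$\|K_1K_2\|^2\lesssim(qL+q^2)/(\delta N)$. By (\ref{two}), we have found a
probability density $f_2$, supported on $A^2$, such that
\begin{equation}\label{flat}
\E_G(f_2-1)^2\lesssim\frac{q+L}{\delta q^{n-2}}
+\Big(\frac{L}{\delta q^{n-2}}\Big)^2 .
\end{equation}

Now let $A$ be arbitrary, and put $X=(q+L)/(\delta q^{n-2})$. If
$X>\frac1{32000}$ there is nothing to prove. Otherwise a standard coset has
$$\frac{|G|}{N}=\frac{|A|}{\delta N}\le\frac{X|A|}{L}\le\frac{|A|}{32000L}$$
elements, so (\ref{flat}) is available. Since $f_2$ vanishes outside $A^2$,
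$$d(G\setminus A^2)\le\E_G(f_2-1)^2\lesssim X+X^2\lesssim X,$$
which is (\ref{new}).

\section{Covering and sharpness: proofs of Theorems \ref{cover} and
\ref{examples}}

\subsection{Proof of Theorem \ref{cover}, claim (i)}

We use two elementary facts. First, a set $S$ with $d(S)>\frac12$ meets
$gS^{-1}$ for every $g$, so $S^2=G$. Second, let $H,H'$ be subgroups, let
$B\subset H$ and $B'\subset H'$, and let $a\in G$. The fibers of the map
$(h,h')\mapsto hah'$ from $H\times H'$ onto $HaH'$ all have the same size, so
\begin{equation}\label{double}
|BaB'|\ge\frac{|B|}{|H|}\cdot\frac{|B'|}{|H'|}\cdot|HaH'|.
\end{equation}
If $H$ is the stabilizer of a point or a hyperplane and $a\notin H$, then
$HaH=G\setminus H$, by double transitivity.

Let $d(A)>1/N$. Suppose that $A$ contains at least $\frac45$ of the elements of
such a stabilizer $H$. Since $|A|>|H|$, there is $a\in A\setminus H$, and
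(\ref{double}) gives
$$d(A^3)\ge\frac{16}{25}\Big(1-\frac1N\Big)>\frac12.$$
Hence $A^6=G$. From now on we assume that there is no such $H$, and we claim
that
\begin{equation}\label{dense}
d(A^2)\gtrsim\frac1{q^2\log^2N}.
\end{equation}
Put $\theta=10^{-6}/\log(10N)$, and call a standard coset \emph{rich} if $A$
contains at least a proportion $\theta$ of it. There are three cases.

\medskip
\emph{Case 1: some rich coset is not a subgroup.} After transposing if
necessary, it is $aH$, where $H$ is a point stabilizer and $a\notin H$. Write
$A\cap aH=aB$. Then $A^2\supset aBaB$, and (\ref{double}) gives
$d(A^2)\ge\theta^2(1-1/N)$.

\medskip
\emph{Case 2: two different stabilizers $H,H'$ are rich.} After transposing if
necessary, we may take $H'$ to be the stabilizer of a point $x$. Then
$d(HH')=|Hx|/N$. If $H$ is the stabilizer of another point, the orbit $Hx$ has
$N-1$ elements. If $H$ is the stabilizer of a hyperplane, the orbit is that
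hyperplane or its complement. In either case $|Hx|\ge(N-1)/q$, and
(\ref{double}) gives $d(A^2)\ge\theta^2/(2q)$.

\medskip
\emph{Case 3: at most one standard coset is rich, and it is a stabilizer.}
Remove it from $A$, if it exists, and call the resulting set $A'$. Then
$\delta'=d(A')\ge1/(5N)$, so $L'=\log(2/\delta')\le\log(10N)$. Every standard
coset contains at most
$$\theta|G|/N\le5\theta|A'|\le\frac{|A'|}{32000L'}$$
elements of $A'$. Hence (\ref{flat}) applies to $A'$ and yields a probability
density $f_2$, supported on $A^2$, with $\E_Gf_2^2\lesssim q^2\log^2N$. By the
Cauchy--Schwarz inequality, $d(A^2)\ge1/\E_Gf_2^2$.

\medskip
This proves (\ref{dense}). For $n\ge8$ we have $q^6\le N^{6/7}$, and
$D\gtrsim N$ by Theorem \ref{gap}. Therefore
$$D\cdot d(A^2)^3\gtrsim\frac{N^{1/7}}{\log^6N},$$
and the left-hand side exceeds $1$ once $q^n$ is larger than an absolute
constant. Applying (\ref{trick}) to $A^2$ gives $A^6=G$.

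\subsection{Proof of the claims (ii) and (iii)}

Put $\lambda=q+n\log q$, $\delta=d(A)$ and $L=\log(2/\delta)$. In both claims
$\delta\ge q^{-n}$, so $q+L\lesssim\lambda$.

Under the hypothesis of (ii), Theorem \ref{square} gives
$d(G\setminus A^2)\lesssim1/C$. For large $C$ it follows that
$d(A^2)>\frac12$, and so $A^4=G$.

Under the hypothesis of (iii) we have $\delta N\ge C\lambda\ge32000L$ for large
$C$, so Lemma \ref{choice} applies. Fix $g\in G$, take the corresponding sets
$A_i$, and substitute $K_i=P_i+R_i$ in (\ref{three}). By (\ref{vanish}), every
term with two or three factors $P_i$ is zero. The other terms are estimated by
(\ref{hs}) and (\ref{norms}), and we obtain
\begin{align*}
|f_3(g)-1|&\lesssim N^{-\frac12}\delta^{-\frac34}
\big(qL^{\frac12}+q^{\frac32}\big)+(L/\delta)^{\frac32}q^{2-n}\\
&\lesssim\lambda^{\frac12}\delta^{-\frac34}q^{-\frac{n-3}2}
+(\lambda/\delta)^{\frac32}q^{2-n}
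\ \lesssim\ C^{-\frac34}+C^{-\frac32}.
\end{align*}
If $C$ is large, then $f_3(g)>0$, so $g\in A^3$. This completes the proof of
Theorem \ref{cover}.

\subsection{Construction for Theorem \ref{examples}, claim (i)}

The construction is a linear version of those of Kedlaya (\cite{Ke97},
\cite{Ke07}). The new feature is that the sets are unions of lines, so that $q$
conditions can be imposed at the price of one.

Let $W\subset V$ be a subspace of dimension $k=\lfloor(n+1)/2\rfloor$, and fix
a non-zero $u_0\in W$. At least $q^{k-2}\ge z$ two-dimensional subspaces of $W$
contain $u_0$. Choose $z$ of them, $\langle u_0,w_i\rangle$ for $1\le i\le z$,
and put
$$S=\bigcup_{i=1}^z\langle u_0,w_i\rangle\setminus\langle u_0\rangle,\qquad
|S|=zq(q-1).$$
The projective space of $V/W$ has $N'\ge q^{n-k-1}\ge2z$ points. Choose
$\lfloor N'/(2z)\rfloor$ of them, and let $E$ be the set of vectors in
$V\setminus W$ that project into the chosen points. Then
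$$\frac{q^n-q^k}{4z}\le|E|\le\frac{q^n-q^k}{2z},$$
and $E$ is invariant under non-zero scalars and under translation by $W$.
Define
$$A=\{a\in G:\ au_0\in S,\ aS\cap E=\emptyset\}.$$
If $a,b\in A$, then $bau_0\in bS$, so $bau_0\notin E$. Hence
$$d(G\setminus A^2)\ge\frac{|E|}{\omega}\ge\frac1{8z}.$$

To estimate $d(A)$, fix $v\in S$ and let $a$ be uniform in $U(u_0,v)$. Since
$v\in W$, the invariance of $E$ shows that $aS$ meets $E$ only if $aw_i\in E$
for some $i$. Each $aw_i$ is uniform in $V\setminus\langle v\rangle$, so this
happens with probability at most $z|E|/(q^n-q)\le\frac12$. Therefore
$$d(A)\ge\frac{|S|}{2\omega}\ge\frac{z}{4q^{n-2}}.$$

\subsection{Construction for Theorem \ref{examples}, claim (ii)}

Take the sets $A$ and $E$ above with $z=1$. For $u_1\in\Omega$ put
$$A(u_1)=\{a\in A:\ a^{-1}u_1\in E\}.$$
The average of $|A(u_1)|$ over $u_1$ is $|A||E|/\omega\ge|A|/8$, so some $u_1$
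gives a set of density at least $\frac1{32}q^{2-n}$. If $a,b,c\in A(u_1)$, then
$bau_0\notin E$ while $c^{-1}u_1\in E$. Hence $cbau_0\ne u_1$, and $A(u_1)^3$
is disjoint from the non-empty set $U(u_0,u_1)$. This completes the proof of
Theorem \ref{examples}.

\end{document}
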